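\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[scale=0.8]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\| #1\|}
\newcommand{\abs}[1]{| #1 |}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\Comp}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\mdim}{\mathrm{mdim}}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\title{On zero mean dimension and the lowering of topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean Dimension, Finite Entropy Factors, Minimal Actions, Amenable Groups}

\begin{abstract}
We construct a minimal action of a countable amenable group which has mean dimension zero, and all of whose non-trivial factors have infinite topological entropy. So Lindenstrauss's solution of the Shub--Weiss problem for minimal homeomorphisms does not extend to minimal actions of amenable groups. We also construct a (non-minimal) homeomorphism with the same two properties. In both examples, every non-trivial factor has positive mean Hausdorff dimension for every metric.
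\end{abstract}

\maketitle

\section{Introduction}

Shub and Weiss asked whether the topological entropy of a dynamical system can always be lowered by passing to a non-trivial factor (\cite{SW}). Lindenstrauss showed that it cannot: the shift on $[0,1]^\Int$, and even a certain minimal system, has no non-trivial factor of finite entropy (\cite{Lin95}; see \cite{JQ} for more examples).

Mean dimension (\cite{LW}) explains these examples. An extension of an infinite minimal $\Int$-system is an inverse limit of systems of finite entropy if, and only if, its mean dimension is zero (\cite{Lin99}), and the same holds for $\Int^d$-actions with the marker property (\cite{GLT}). A minimal $\Int^d$-action is either free, and then has the marker property, or has an infinite kernel, and then has zero entropy. So for all minimal $\Int^d$-actions, mean dimension is the only obstruction to having finite entropy factors.

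This leaves the following problem, both for minimal actions of other amenable groups and for homeomorphisms without the marker property: \emph{does a non-trivial system of mean dimension zero always have a non-trivial factor of finite entropy?} Systems without markers have been studied recently in \cite{TTY}, \cite{Shi}, \cite{DL}, \cite{Mey}, and \cite{GPW}, but these works do not decide the problem. For instance, the example of Dranishnikov and Levin (\cite{DL}) has mean dimension zero and lacks the small boundary property, but it is isometric, and so has zero entropy.

In this paper, we show that the answer is negative in both settings.

\begin{thm}[Corollary \ref{final}]\label{main}
Let $(X,\Gamma)$ be either of the following systems:
\begin{enumerate}
\item the minimal and topologically free action of the locally finite metabelian group $\Gamma=(\Int/3)\wr\bigoplus_{\mathbb N}\Int/2$ constructed in Section \ref{sec-min};
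\item the subshift of $[0,1]^\Int$ constructed in Section \ref{sec-Z}.
\end{enumerate}
Then $X$ is infinite and $\mdim(X,\Gamma)=0$, but every non-trivial factor of $(X,\Gamma)$ has infinite topological entropy. Moreover, every non-trivial factor has positive mean Hausdorff dimension with respect to every compatible metric.
\end{thm}

Mean Hausdorff dimension lies between mean dimension and metric mean dimension (\cite{LT}). So, as a by-product, the metric asked for in Problem 1.6 of \cite{LT} need not exist even if only the mean Hausdorff dimension is required to equal the mean dimension.

Our construction has a parallel in the work of Elliott and Niu (\cite{EN}), who obtain small boundaries in two steps. A small boundary is first produced in a noncommutative algebra, where there is more room: one combines perturbations of a function whose zero sets are staggered, or one stays away from the matrices for which $0$ has large multiplicity (Proposition 4.4 and Example 4.5 of \cite{EN}). It is then carried into the commutative subalgebra by almost normalizers (Theorem 7.3 of \cite{EN}). We use a condition resembling their first step as the \emph{definition} of a system. The values of a point on a window, shifted by staggered thresholds, are placed on the diagonal of a matrix, and the point is kept only if $0$ has small multiplicity in every such matrix. This forces the mean dimension to be zero. The second step, however, is not available, and the staggering is also the reason for that: for any point, the windows which violate the condition are sparse. They can therefore be eliminated by a small number of equations which are equivariant under a finite group. A Borsuk--Ulam argument (Proposition \ref{waist}) shows that every non-constant function has a large image on the solutions of these equations.

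Several other ingredients have predecessors. Borsuk--Ulam arguments for finite symmetry groups were used in this subject in \cite{TTY}, \cite{Shi}, and \cite{DL}, and Lemma \ref{BU} is a standard argument in the style of \cite{FH}. Paths of blocks are used to rule out finite entropy factors as in \cite{Lin95}, and minimality is arranged as in \cite{LW}. Minimal actions of wreath products in which many lamps act trivially appear in \cite{Jos}. Recovering a sparse vector from a few Fourier coefficients goes back to Prony.

The action in Theorem \ref{main}(1) is not free, and the system in (2) has a fixed point. The problem remains open for actions of amenable groups which are both free and minimal.

\section{Preliminaries and notation}

\subsection{Shifts}
A dynamical system $(X,\Gamma)$ is an action of a countable amenable group on a compact metrizable space. It is non-trivial if $X$ has more than one point. The group acts on $[0,1]^\Gamma$ by $(hx)(a)=x(h^{-1}a)$, and a subshift is a closed invariant subset. Cubes $[0,1]^I$ with $I$ finite carry the supremum metric.

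A F{\o}lner sequence $(\Gamma_N)$ is fixed throughout: it is an exhausting chain of finite subgroups in Section \ref{sec-min}, and it is $\{0,\dots,N-1\}$ for $\Int$. For a compatible metric $\rho$, put
$$\rho_N(x,y)=\max\{\rho(a^{-1}x,a^{-1}y): a\in\Gamma_N\}.$$

\subsection{Mean dimension and entropy}
\begin{defn}[\cite{LW}, \cite{LT}]
Let $\mathrm{Widim}_\eps(X,\rho_N)$ be the least dimension of a compact polyhedron to which $X$ maps continuously with fibres of $\rho_N$-diameter at most $\eps$. Let $\#(X,\rho_N,\eps)$ be the least number of sets of $\rho_N$-diameter less than $\eps$ which cover $X$. Then
$$\mdim(X,\Gamma)=\lim_{\eps\to0}\lim_{N\to\infty}\frac{\mathrm{Widim}_\eps(X,\rho_N)}{\abs{\Gamma_N}},\quad
h_{\mathrm{top}}(X,\Gamma)=\lim_{\eps\to0}\limsup_{N\to\infty}\frac{\log\#(X,\rho_N,\eps)}{\abs{\Gamma_N}}.$$
Let $\dim_{\mathrm H}(X,\rho_N,\eps)$ be the supremum of the $s\geq0$ such that $\sum_i(\mathrm{diam}\,E_i)^s\geq1$ for every countable cover of $X$ by sets of $\rho_N$-diameter less than $\eps$. The (lower) mean Hausdorff dimension is
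$$\mdim_{\mathrm H}(X,\Gamma,\rho)=\lim_{\eps\to0}\liminf_{N\to\infty}\frac{\dim_{\mathrm H}(X,\rho_N,\eps)}{\abs{\Gamma_N}}.$$
\end{defn}

\subsection{Euler classes}
Let $p$ be an odd prime, let $P=(\Int/p)^m$, and denote by $H_P^*$ Borel cohomology with coefficients in $\mathbb F_p$. Every real representation of $P$ is orientable, and so has a Thom class. A real representation $W$ without non-zero fixed vectors is a sum of non-trivial complex characters. Its Euler class $e(W)\in H_P^{\dim W}(\mathrm{pt})$ is then a product of non-zero elements of a polynomial subring, and so $e(W)\neq0$. Dimensions of representations are real dimensions.

\section{Property (W)}

For a real-valued $g\in\mathrm C(X)$ and $E\subseteq X$, put
$$\osc_N(g,E)=\sup\{\abs{g(a^{-1}x)-g(a^{-1}y)}: x,y\in E,\ a\in\Gamma_N\}.$$

\begin{defn}
The system $(X,\Gamma)$ is said to have Property (W) if for each non-constant real-valued $g\in \mathrm C(X)$ there are $c,C>0$ such that, for all sufficiently large $N$, every countable cover $(E_i)$ of $X$ satisfies
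$$\sum_i\big(C\,\osc_N(g,E_i)\big)^{c\abs{\Gamma_N}}\geq1.$$
\end{defn}

To verify this for $g$, one may replace $g$ by $sg+t$, where $s\neq0$.

\begin{prop}\label{W-factors}
If $(X,\Gamma)$ has Property (W), then every non-trivial factor has infinite entropy, and has positive mean Hausdorff dimension for every compatible metric.
\end{prop}

\begin{proof}
Let $\pi:X\to Z$ be a non-trivial factor, let $\rho$ be a metric on $Z$, and let $z_0\in Z$. Let $c,C$ be the constants of the non-constant function $g=\rho(\pi(\cdot),z_0)$. If $E\subseteq Z$ has $\rho_N$-diameter $\delta$, then $\osc_N(g,\pi^{-1}(E))\leq\delta$. Hence, for large $N$, the diameters $\delta_i$ of any countable cover of $Z$ satisfy $\sum_i(C\delta_i)^{c\abs{\Gamma_N}}\geq1$.

In particular, $\#(Z,\rho_N,\eps)\geq(C\eps)^{-c\abs{\Gamma_N}}$ for every $\eps>0$, and so the entropy is infinite. If all $\delta_i<C^{-2}$, then $C\delta_i\leq\delta_i^{1/2}$, and so $\mdim_{\mathrm H}(Z,\Gamma,\rho)\geq c/2$.
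\end{proof}

\section{Staggered thresholds}

\begin{lem}\label{stagger}
Let $I$ and $V\subseteq[0,1]$ be finite sets, and let $\delta>0$. There are continuous functions $\psi_i:[0,1]\to[0,1]$, $i\in I$, which have mutually disjoint supports and vanish on $V$, with the following property. For any $D\geq0$, the set
$$\{y\in[0,1]^I:\ \textstyle\sum_{i}\psi_i(y_i)\leq D\}$$
maps continuously to a compact polyhedron of dimension at most $D$, with fibres of diameter at most $\delta$.
\end{lem}

\begin{proof}
Choose mutually disjoint finite sets $T_i\subseteq(0,1)\setminus V$, each of which cuts $[0,1]$ into intervals shorter than $\delta$. Let $U_i$ be a union of small closed intervals centred at the points of $T_i$. If they are small enough, there are functions $\psi_i$ with disjoint supports, equal to $1$ on $U_i$ and to $0$ on $V$.

Let $\varphi_i:[0,1]\to[0,1]$ be continuous, strictly increasing on each interval of $U_i$, and constant on each complementary interval. The fibres of $y\mapsto(\varphi_i(y_i))_i$ have diameter at most $\delta$. If $\sum_i\psi_i(y_i)\leq D$, then $y_i\in U_i$ for at most $D$ indices, and for each of the other indices $\varphi_i(y_i)$ belongs to a fixed finite set. So the image lies in a finite union of coordinate cubes of dimension at most $D$.
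\end{proof}

\begin{rem}
The sum $\sum_i\psi_i(y_i)$ is a continuous upper bound for the multiplicity of $0$ in the matrix $\mathrm{diag}\{\mathrm{dist}(y_i,T_i):i\in I\}$. So the lemma concerns diagonal matrices which avoid the sets $V_{n,k}$ of Example 4.5 of \cite{EN}. The disjointness of the supports will be used in the form $\sum_i\psi_i\leq1$.
\end{rem}

\section{A covering estimate}

In this section, $P=(\Int/p)^m$ with $p$ an odd prime and $m\geq1$, and $\Omega$ is a finite free $P$-set. Put $Q=[-1,1]^\Omega$, and let $W$ be a real representation of $P$ without non-zero fixed vectors. All maps are continuous.

\begin{lem}\label{BU}
Let $\Sigma$ be a non-empty invariant open subset of a representation of $P$ such that $\tilde H^i(\Sigma;\mathbb F_p)=0$ for $i<\dim W$. Let $\Psi:Q\times\Sigma\to\Real^\Omega$ and $\Phi:Q\to W$ be equivariant, and assume that $u_\omega\Psi(u,z)_\omega>0$ whenever $\abs{u_\omega}=1$. Then there is $(u,z)$ such that $\Psi(u,z)=0$ and $\Phi(u)=0$.
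\end{lem}

\begin{proof}
Assume not. Then $Y=Q\times\Sigma$ is the union of the open sets $U_1=\{\Psi\neq0\}$ and $U_2=\{\Phi\neq0\}$. Pulling back Thom classes, one obtains $t_1\in H_P^*(Y,U_1)$ and $t_2\in H^*_P(Y,U_2)$, and $t_1t_2\in H_P^*(Y,Y)=0$. The image of $t_2$ in $H_P^*(Y)$ is $e(W)$.

The linear homotopy from $\Psi$ to $(u,z)\mapsto u$ has no zeros on $\partial Q\times\Sigma$. Hence $t_1$ restricts to the Thom class of $(Q\times\Sigma,\partial Q\times\Sigma)$. By the Thom isomorphism, $e(W)=0$ in $H_P^*(\Sigma)$. But by the Serre spectral sequence and the assumption on $\Sigma$, the map $H_P^*(\mathrm{pt})\to H_P^*(\Sigma)$ is injective in degree $\dim W$. This contradicts $e(W)\neq0$.
\end{proof}

\begin{prop}\label{waist}
There is an absolute constant $C_0$ with the following property. Assume that $\Omega$ has at least four orbits and that $\dim W\leq\abs{\Omega}/24$. Let $G:Q\to\Real^\Omega$ and $\Phi:Q\to W$ be equivariant, and assume that
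\begin{equation}\label{bdry}
u_\omega G(u)_\omega\geq2\quad\textrm{whenever}\quad\abs{u_\omega}=1.
\end{equation}
If $G(\Phi^{-1}(0))$ is covered by countably many sets $E_i$ of diameter at most $\eta_i$ in the supremum norm, then
$$\sum_i(C_0\eta_i)^{s}\geq1,\quad 0<s\leq\abs{\Omega}/24.$$
\end{prop}

\begin{proof}
Put $C_0=2^{24}\cdot3^3\cdot14^4$. One may assume that $0<C_0\eta_i\leq1$ for all $i$. Denote by $\norm{\cdot}$ the Euclidean norm, and by $n$ the number of orbits.

The regular representation of $P$ is the orthogonal sum of $\Real$ and $(\abs P-1)/2$ non-trivial complex characters. So $\Real^\Omega$ contains an orthogonal sum $\bigoplus_{j=1}^J\Comp^4$, where $P$ acts on the $j$-th summand by a character $\chi_j$, and
$$J=\frac{\abs P-1}{2}\Big\lfloor\frac n4\Big\rfloor\geq\frac{\abs P}{3}\cdot\frac n7\geq\frac{\abs\Omega}{24}.$$

Let $P$ act on $\Comp^J$ by $\chi_1,\dots,\chi_J$, and let $\Sigma\subseteq\Comp^J$ be the set of vectors with at most $h=\lfloor J/2\rfloor$ zero coordinates. It is the complement of finitely many subspaces of real codimension $2h+2$, and so it is $2h$-connected. Note that $2h\geq J-1\geq\dim W-1$. For $z\in\Sigma$, let $t(z)>0$ be the $(J-h)$-th largest of the numbers $\abs{z_j}$, and put
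$$\nu(z)_j=z_j/\max\{\abs{z_j},t(z)\}.$$
The map $\nu$ is equivariant, all $\abs{\nu(z)_j}\leq1$, and equality holds for at least $J-h$ indices.

Let $\xi=(\xi_1,\dots,\xi_J)\in(\Comp^4)^J$ have independent coordinates, uniformly distributed in the disc of radius $1/2$. Then $\norm{\xi_j}\leq1$. Put
$$v(z,\xi)=(\nu(z)_j\,\xi_j)_{j=1}^J\in\Real^\Omega,$$
so that $\norm{v(z,\xi)}\leq\sqrt J$. For $v\in\Real^\Omega$, let $[v]\in Q$ be obtained by truncating each coordinate at $\pm1$. By \eqref{bdry}, Lemma \ref{BU} applies to $\Psi(u,z)=G(u)-[v(z,\xi)]$. Hence, for \emph{every} $\xi$, there are $z\in\Sigma$ and an index $i$ such that $[v(z,\xi)]\in E_i$.

It is therefore enough to show that, if $E\neq\varnothing$ has diameter at most $\eta\leq1/C_0$, then the event
\begin{equation}\label{event}
[v(z,\xi)]\in E\quad\textrm{for some}\ z\in\Sigma
\end{equation}
has outer probability at most $(C_0\eta)^J$. Recall that a subset of a ball of radius $R$ in $\Real^d$ contains an $\eta R$-net with at most $(3/\eta)^d$ elements.

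Fix $y\in E$. Suppose that $\norm v\leq\sqrt J$ and $[v]\in E$. The set $T=\{\omega:\abs{v_\omega}>1\}$ has at most $J$ elements. Off $T$, the vectors $v$ and $y$ differ by at most $\eta\sqrt{\abs\Omega}\leq\eta\sqrt{24J}$ in norm. On $T$, the vector $v$ is within $\eta\sqrt J$ of a point of a net with at most $(3/\eta)^J$ elements. There are at most $2^{24J}$ choices of $T$. So $v$ is within $5\eta\sqrt J$ of one of at most $2^{24J}(3/\eta)^J$ points $w$, and these points do not depend on $\xi$.

Choose also an $\eta\sqrt J$-net in $\nu(\Sigma)$ with at most $(3/\eta)^{2J}$ elements. If \eqref{event} holds, then for some point $\zeta$ of this net and one of the points $w$,
\begin{equation}\label{ball}
\norm{(\zeta_j\xi_j)_j-w}\leq6\eta\sqrt J.
\end{equation}
Fix $\zeta$ and $w$, and choose $J-h$ indices with $\abs{\zeta_j}=1$. By \eqref{ball}, the corresponding part of $\xi$ lies in a fixed ball of radius $R=6\eta\sqrt J$ in $\Comp^q$, where $q=4(J-h)\geq2J$. This ball has volume $\pi^qR^{2q}/q!$, and the density is at most $(4/\pi)^q$. So \eqref{ball} has probability at most
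$$(4eR^2/q)^q\leq(72e\,\eta^2)^q\leq(14\eta)^{4J}.$$
Summing over $\zeta$ and $w$, one obtains the bound $2^{24J}(3/\eta)^{3J}(14\eta)^{4J}=(C_0\eta)^J$, as desired.
\end{proof}

\section{A minimal action}\label{sec-min}

\subsection{The group}
Let $B=\bigoplus_{\mathbb N}\Int/2$, let $\Lambda=\bigoplus_B\Int/3$, and let $\Gamma=\Lambda\rtimes B$, with
$$(f,b)(f',b')=(f+f'(\cdot-b),\,b+b').$$
Denote by $\delta_b\in\Lambda$ the generator at the position $b$. We shall choose finite subgroups $\{0\}=B_1\subsetneq B_2\subsetneq\cdots$, each spanned by an initial segment of the coordinates of $B$. Write $B_{k+1}=B_k\oplus B_k'$, so that each $b\in B$ is uniquely $\sum_kb_k$ with $b_k\in B_k'$. Put
$$\Gamma_k=\{(f,b):\mathrm{supp}\,f\subseteq B_k,\ b\in B_k\}.$$

A left coset of $\Gamma_k$ consists of the $(f,b)$ such that $b$ lies in a given coset $D$ of $B_k$ and $f$ has given values off $D$. Let us say that it lies \emph{over} $D$. It has a preferred representative $a=(f,d)$, for which $f|_D=0$ and $d_j=0$ for $j<k$. The \emph{block} of a function $x$ on this coset is the function $c\mapsto x(ac)$ on $\Gamma_k$. Another representative would give a $\Gamma_k$-translate of the block.

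Consider left multiplication by $\lambda\in\Lambda$. If $\lambda$ vanishes on $D$, it permutes the cosets over $D$, together with their preferred representatives. If $\lambda$ is supported in $D$, it fixes each of these cosets.

\subsection{The construction}
Let us define compact, path connected, $\Gamma_k$-invariant sets $\mathcal A_k\subseteq[0,1]^{\Gamma_k}$ with more than one point, and elements $\alpha_k\in\mathcal A_k$. Start with $\mathcal A_1=[0,1]^{\Gamma_1}$ and $\alpha_1=0$.

Given $\mathcal A_k$ and $\alpha_k$, choose a finite, $\Gamma_k$-invariant, $1/k$-dense set $\mathcal F_k\subseteq\mathcal A_k$ which contains $\alpha_k$ and has at least two elements. Call the elements of $\mathcal F_k$ \emph{standard}. Choose $B_{k+1}$ such that
\begin{equation}\label{growth}
\abs{B_k'}\geq100\cdot6^k\abs{\mathcal F_k}.
\end{equation}
Apply Lemma \ref{stagger} with $I=\Gamma_{k+1}$, with $\delta=1/k$, and with $V$ the set of values of the standard blocks. One obtains functions $\psi_{k,c}$, $c\in\Gamma_{k+1}$.

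Let $\mathcal A_{k+1}$ be the set of all $x\in[0,1]^{\Gamma_{k+1}}$ such that
\begin{enumerate}
\item[(A1)] the block of $x$ on each coset of $\Gamma_k$ is in $\mathcal A_k$,
\item[(A2)] each element of $\mathcal F_k$ is a translate of one of these blocks, and
\item[(A3)] there is a coset $Z$ of $\Gamma_k$ such that
$$\sum_{y\in\Gamma_{k+1}\setminus Z}\psi_{k,a^{-1}y}(x(y))\leq\frac{\abs{\Gamma_{k+1}}}{k},\quad a\in\Gamma_{k+1}.$$
\end{enumerate}
This set is compact and $\Gamma_{k+1}$-invariant. Standard blocks contribute nothing to the sums in (A3). So any element of $\mathcal A_k$ extends to an element of $\mathcal A_{k+1}$: take $Z=\Gamma_k$, and fill the other cosets with standard blocks so that (A2) holds.

Choose $M_k\subseteq B_k'\setminus\{0\}$ and a bijection $d\mapsto\beta_d$ from $M_k$ to $\mathcal F_k$. Let $\alpha_{k+1}\in\mathcal A_{k+1}$ have the block $\beta_d$ on every coset over $d+B_k$ if $d\in M_k$, and the block $\alpha_k$ on all remaining cosets. It extends $\alpha_k$. The following lemma completes the induction.

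\begin{lem}
The set $\mathcal A_{k+1}$ is path connected.
\end{lem}

\begin{proof}
Let $x\in\mathcal A_{k+1}$, with $Z$ as in (A3). If the block on $Z$ is not standard, it plays no role in (A2), and so it can be moved inside $\mathcal A_k$ to a standard block without leaving $\mathcal A_{k+1}$. Now the inequalities of (A3) hold with no coset omitted. So each of the other non-standard blocks can be moved in turn to a standard block, its own coset serving as $Z$.

It remains to join two elements $x,x'$ all of whose blocks are standard. Choose sets $R,R'$ of at most $\abs{\mathcal F_k}$ cosets which witness (A2) for $x,x'$. By \eqref{growth}, there is a set $R''$ of $\abs{\mathcal F_k}$ further cosets. Moving one block at a time, first make $x$ list $\mathcal F_k$ on $R''$, then make it agree with $x'$ off $R''$, and finally on $R''$. At each moment at most one block is not standard, and (A2) is witnessed by $R$, $R''$, or $R'$.
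\end{proof}

Define
$$X=\{x\in[0,1]^\Gamma:\ (a^{-1}x)|_{\Gamma_k}\in\mathcal A_k,\ a\in\Gamma,\ k\geq1\}.$$
This is a subshift. By (A1), a point belongs to $X$ as soon as its restriction to each $\Gamma_k$ is in $\mathcal A_k$. So the restriction map $X\to\mathcal A_k$ is onto, and the $\alpha_k$ define a point $\alpha\in X$.

\begin{prop}\label{min-mdim}
The system $(X,\Gamma)$ is minimal and topologically free, and $\mdim(X,\Gamma)=0$.
\end{prop}

\begin{proof}
Let $x,y\in X$. By (A2), some translate of $x$ is within $1/k$ of $y$ on $\Gamma_k$. So the system is minimal.

Let $h=(f,b)$ be a non-trivial element, and let $U\subseteq X$ be a non-empty open set. For some $k$, one has $h\in\Gamma_k$, and $U$ contains all points of $X$ with a certain restriction to $\Gamma_k$. Choose $d\in B_k'\setminus\{0\}$, and put $Z'=(f',d)\Gamma_k$, where $f'=0$ if $f\neq0$, and $f'=\delta_0$ if $f=0$. The cosets $\Gamma_k$, $Z'$, and $hZ'$ are distinct. Since $\abs{\mathcal F_k}\geq2$, the given restriction can be extended by standard blocks to a point $x\in X$ such that $hx\neq x$ on $hZ'$. So the action is topologically free.

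Let $\eps>0$. For large $k$, any two points which are within $1/k$ on $\Gamma_k$ are within $\eps$ of each other. By (A3) with $a$ the identity, $\sum_c\psi_{k,c}(x(c))\leq\abs{\Gamma_{k+1}}/k+\abs{\Gamma_k}$ on $\mathcal A_{k+1}$. For $N>k$, apply the map of Lemma \ref{stagger} on each coset of $\Gamma_{k+1}$ in $\Gamma_N$. One obtains
$$\frac{\mathrm{Widim}_\eps(X,\rho_N)}{\abs{\Gamma_N}}\leq\frac1k+\frac{\abs{\Gamma_k}}{\abs{\Gamma_{k+1}}},$$
and the right side tends to $0$ as $k\to\infty$.
\end{proof}

Let us call $b\in B$, or its coset modulo $B_k$, \emph{$k$-free} if $b_j\notin M_j$ for all $j\geq k$. By construction, the block of $\alpha$ on any coset of $\Gamma_k$ over a $k$-free coset is $\alpha_k$.

\begin{lem}\label{fixed}
If $d\in B$ is $1$-free, then $\delta_d\alpha=\alpha$.
\end{lem}

\begin{proof}
Let $(f,b)\in\Gamma$. If $b$ is $1$-free, then $\alpha(f,b)=0$ for every $f$. Otherwise, let $k$ be the largest index with $b_k\in M_k$. Every coset of $\Gamma_k$ over $b+B_k$ carries the same block $\beta_{b_k}$, and so $\alpha(f,b)$ depends only on $b$ and $f|_{b+B_k}$. Since $b+B_k$ contains no $1$-free element, $\alpha(f-\delta_d,b)=\alpha(f,b)$.
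\end{proof}

\begin{thm}\label{min-W}
The system $(X,\Gamma)$ has Property (W).
\end{thm}

\begin{proof}
Let $g\in\mathrm C(X)$ be real-valued and non-constant, and extend it continuously to $[0,1]^\Gamma$. One may assume that $g(x^\pm)=\pm3$ for some $x^\pm\in X$. Choose $\kappa$ such that $\pm g(x)\geq2$ whenever $x$ agrees with $x^\pm$ on $\Gamma_\kappa$. Choose a path $\gamma:[-1,1]\to\mathcal A_\kappa$ with $\gamma(\pm1)=x^\pm|_{\Gamma_\kappa}$. Let $N>\kappa$.

In each $(\kappa+1)$-free coset of $B_{\kappa+1}$ in $B_N$, select $\kappa$ of the $\kappa$-free cosets of $B_\kappa$, and call them \emph{passive}. Call the other $\kappa$-free cosets in $B_N$ \emph{active}. By \eqref{growth}, the active cosets cover at least half of $B_N$, and there are at least four of them. Each passive coset contains an element $d$ with $d_j=0$ for $j<\kappa$, and this element is $1$-free because $0\notin M_j$. Let $S$ be the set of these elements, and let
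$$P=\langle\delta_d:d\in S\rangle\cong(\Int/3)^{\abs S}.$$
By Lemma \ref{fixed}, the group $P$ fixes $\alpha$.

Let $\Omega$ be the set of cosets of $\Gamma_\kappa$ in $\Gamma_N$ which lie over active cosets, and let $a_\omega$ be the preferred representative of $\omega\in\Omega$. Then $P$ acts freely on $\Omega$ with at least four orbits, $a_{\lambda\omega}=\lambda a_\omega$ for $\lambda\in P$, and
\begin{equation}\label{size}
\abs\Omega\geq\frac{\abs{\Gamma_N}}{2\abs{\Gamma_\kappa}}.
\end{equation}
For $u\in[-1,1]^\Omega$, let $x_u\in[0,1]^\Gamma$ be obtained from $\alpha$ by replacing the block on each $\omega\in\Omega$ by $\gamma(u_\omega)$. The map $u\mapsto x_u$ is continuous and $P$-equivariant. Hence so is the map
$$G(u)_\omega=g(a_\omega^{-1}x_u),\quad\omega\in\Omega,$$
and it satisfies \eqref{bdry}.

Let us define $\Phi$. Let $\kappa\leq k<N$, and let $D\subseteq B_N$ be a $(k+1)$-free coset of $B_{k+1}$. It contains at least $\kappa2^{k-\kappa}\geq k$ elements of $S$; choose $k$ of them, $d_1,\dots,d_k$. For each coset $E\subseteq\Gamma_N$ of $\Gamma_{k+1}$ over $D$, put
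$$\sigma_E(a)=\Big(\sum_{y\in E}\psi_{k,a^{-1}y}(x_u(y))-\frac{\abs{\Gamma_{k+1}}}{k}\Big)_+,\quad a\in E.$$
Since $\sum_c\psi_{k,c}\leq1$, one has
$$\sum_{a\in E}\sum_{y\in E}\psi_{k,a^{-1}y}(x_u(y))\leq\abs{\Gamma_{k+1}},$$
and so $\sigma_E$ is non-zero at fewer than $k$ points. Let $\bar\sigma_E:(\Int/3)^k\to[0,\infty)$ be obtained by summing $\sigma_E$ over the fibres of the map $(f,b)\mapsto(f(d_1),\dots,f(d_k))$. Let $\Phi_E(u)$ be $\bar\sigma_E$ minus its average. Since $k<3^k$, the function $\bar\sigma_E$ vanishes somewhere, and therefore
\begin{equation}\label{kill}
\Phi_E(u)=0\quad\Longrightarrow\quad\sigma_E=0.
\end{equation}

Put $\Phi=(\Phi_E)$, over all $k$, $D$, and $E$. It takes values in the direct sum $W$ of the corresponding spaces of functions with average zero. Let $\lambda\in P$ act on $W$ by sending the summand of $E$ to that of $\lambda E$, and translating by $(\lambda(d_1),\dots,\lambda(d_k))$. Then $\Phi$ is equivariant. The elements $\delta_{d_1},\dots,\delta_{d_k}$ fix $E$ and generate all translations, and so $W$ has no non-zero fixed vector. By \eqref{growth} and \eqref{size},
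$$\dim W\leq\sum_{k=\kappa}^{N-1}3^k\frac{\abs{\Gamma_N}}{\abs{\Gamma_{k+1}}}\leq\frac{\abs{\Gamma_N}}{\abs{\Gamma_\kappa}}\sum_{k\geq1}\frac{3^k}{\abs{B_k'}}\leq\frac{\abs{\Gamma_N}}{100\abs{\Gamma_\kappa}}\leq\frac{\abs\Omega}{24}.$$

Assume that $\Phi(u)=0$, and let us show that $x_u\in X$. All blocks of $x_u$ on cosets of $\Gamma_\kappa$ are in $\mathcal A_\kappa$. Assume the same for some $k\geq\kappa$ in place of $\kappa$, and let $E$ be a coset of $\Gamma_{k+1}$. If $E$ contains no member of $\Omega$, then $x_u=\alpha$ on $E$. Otherwise $E$ lies over a $(k+1)$-free coset, and the block of $\alpha$ on $E$ is $\alpha_{k+1}$. For the block of $x_u$ on $E$, Condition (A1) is the inductive assumption. Condition (A2) holds because the blocks $\beta_d$ of $\alpha_{k+1}$ lie over cosets which are not $k$-free, and so have not been changed. If $k<N$, then (A3) follows from \eqref{kill}. If $k\geq N$, then $E=\Gamma_{k+1}$, and (A3) holds with $Z=\Gamma_k$, since all the other blocks are standard. So $x_u\in X$.

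Now let $(E_i)$ be a countable cover of $X$. The sets $\{(g(a_\omega^{-1}x))_{\omega}:x\in E_i\}$ cover $G(\Phi^{-1}(0))$, and have diameter at most $\osc_N(g,E_i)$. By Proposition \ref{waist} and \eqref{size}, Property (W) holds for $g$ with $C=C_0$ and $c=1/(48\abs{\Gamma_\kappa})$, as desired.
\end{proof}

\section{An action of the integers}\label{sec-Z}

Write $(Tx)_n=x_{n+1}$ for $x\in[0,1]^\Int$, and put $N_k=(k!)^2$. For each $k\geq1$, apply Lemma \ref{stagger} with $I=\{0,\dots,N_k-1\}$, $\delta=1/k$, and $V=\{0\}$, to obtain functions $\psi_{k,n}$. Define
$$S_k(x)=\sum_{n=0}^{N_k-1}\psi_{k,n}(x_n),\qquad Y=\{x: S_k(T^ax)\leq N_k/k,\ a\in\Int,\ k\geq1\}.$$
Let $\mathcal C$ be the set of points which can be joined to $0$ by a path in $Y$ whose points are all supported in one bounded interval. Let $X$ be the closure of $\mathcal C$. It is a subshift, and it contains every sequence with at most one non-zero entry.

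\begin{prop}\label{Z-mdim}
One has $\mdim(X,\Int)=0$.
\end{prop}

\begin{proof}
Let $\eps>0$. For large $k$, any two points which are within $1/k$ on $[-k,k]$ are within $\eps$ of each other. Cover $[-k,N+k)$ by $\lceil(N+2k)/N_k\rceil$ consecutive intervals of length $N_k$, and apply the map of Lemma \ref{stagger} on each of them. Since $X\subseteq Y$, this gives $\mathrm{Widim}_\eps(X,\rho_N)\leq(N+2k+N_k)/k$. Divide by $N$, and let first $N$ and then $k$ tend to infinity.
\end{proof}

\begin{thm}\label{Z-W}
The system $(X,\Int)$ has Property (W).
\end{thm}

\begin{proof}
Let $g\in\mathrm C(X)$ be real-valued and non-constant, and extend it continuously to $[0,1]^\Int$. Since $\mathcal C$ is dense, one may assume that $g(0)=-3$ and $g(y)=3$ for some $y\in\mathcal C$. Let $\gamma:[-1,1]\to Y$ be a path from $0$ to $y$ which is supported in $[-w,w]$.

Note that $N_\kappa\sum_{k>\kappa}k/N_k\leq2/(\kappa+1)$. So one can choose $\kappa$ large enough that, with $r=2N_\kappa$,
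\begin{enumerate}
\item[(a)] $N_\kappa>2w$, and $N_k/(2k)\geq2w+1$ for $k>\kappa$,
\item[(b)] $r\sum_{k>\kappa}k/N_k\leq1/96$, and
\item[(c)] $\pm g(x)\geq2$ whenever $x_n=\gamma(\pm1)_n$ for $\abs n<r-w$.
\end{enumerate}
For $u\in[-1,1]^\Int$, put $x_u=\sum_jT^{-jr}\gamma(u_j)$; the summands have disjoint supports.

Let us first show that $x_u\in X$ if
\begin{equation}\label{slack}
S_k(T^ax_u)\leq N_k/(2k),\quad a\in\Int,\ k>\kappa.
\end{equation}
If $k\leq\kappa$, then by (a), an interval of length $N_k$ meets at most one of the intervals $jr+[-w,w]$. So the conditions of $Y$ with $k\leq\kappa$ hold for every $u$. Replacing some of the $u_j$ by $-1$ deletes summands, and this preserves \eqref{slack} because $\psi_{k,n}(0)=0$. It is therefore enough to treat the case that $u_j=-1$ for all but finitely many $j$, and to pass to the limit. In that case, move the remaining $u_j$ to $-1$ one at a time. During each move, $S_k(T^ax_u)\leq N_k/(2k)+2w+1\leq N_k/k$ for $k>\kappa$. So $x_u\in\mathcal C$.

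Let $N$ be large. By Bertrand's postulate, there is an odd prime $p$ with $N/(8r)\leq p\leq N/(4r)$. Let $\Omega=\Int/4p$, and let the generator of $P=\Int/p$ act on it by adding $4$. Regard $u\in[-1,1]^\Omega$ as a periodic sequence, so that $x_u$ has period $L=4rp$. The map
$$G(u)_j=g(T^{jr}x_u),\quad j\in\Omega,$$
is equivariant, and satisfies \eqref{bdry} by (c). Put
$$\sigma(a)=\sum_{k>\kappa}\Big(S_k(T^ax_u)-\frac{N_k}{2k}\Big)_+,\quad a\in\Int/L.$$
Since $\sum_n\psi_{k,n}\leq1$, one has $\sum_{a\in\Int/L}S_k(T^ax_u)\leq L$. So the $k$-th term is non-zero for at most $2kL/N_k$ values of $a$. In particular, all but finitely many terms vanish identically, and $\sigma$ depends continuously on $u$. By (b), the function $\sigma$ is non-zero at no more than $m=\lfloor p/12\rfloor$ points. Define
$$\Phi(u)=\Big(\sum_{a\in\Int/L}\sigma(a)e^{2\pi ila/L}\Big)_{l=1}^{m}\in W:=\Comp^m.$$
The generator of $P$ translates $\sigma$ by $4r$, and so multiplies the $l$-th coordinate by a non-trivial $p$-th root of unity. Thus $\Phi$ is equivariant, $W$ has no non-zero fixed vector, and $\dim W\leq p/6=\abs\Omega/24$. If $\Phi(u)=0$, then $\sigma=0$, by the Vandermonde determinant. In that case \eqref{slack} holds, and $x_u\in X$.

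Since $jr<N$ for $0\leq j<4p$, any countable cover $(E_i)$ of $X$ yields a cover of $G(\Phi^{-1}(0))$ by sets of diameter at most $\osc_N(g,E_i)$. Also $\abs\Omega/24\geq N/(48r)$. By Proposition \ref{waist}, Property (W) holds for $g$ with $C=C_0$ and $c=1/(48r)$, as desired.
\end{proof}

\begin{cor}\label{final}
The systems of Sections \ref{sec-min} and \ref{sec-Z} are infinite and have mean dimension zero, and the first is minimal and topologically free. Every non-trivial factor of either system has infinite entropy, and has positive mean Hausdorff dimension for every compatible metric.
\end{cor}

\begin{proof}
In both cases the coordinate at the identity takes every value in $[0,1]$. The remaining statements follow from Propositions \ref{min-mdim} and \ref{Z-mdim}, Theorems \ref{min-W} and \ref{Z-W}, and Proposition \ref{W-factors}.
\end{proof}

\begin{rem}
The proof of Theorem \ref{min-W} depends on the large stabilizer of the point $\alpha$, which supplies the group $P$. It would be interesting to know whether a free and minimal action of an amenable group can have both Property (W) and mean dimension zero.
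\end{rem}

\end{document}
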